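\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\AC}{\mathsf{AC}^0_{\C}}
\newcommand{\red}{\preccurlyeq}

\title{Which Schur Polynomials Have Constant-Depth Arithmetic Circuits?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for the constant-depth complexity of Schur polynomials that covers every partition and every number of variables. Let $\kappa$ be the number of exponents $\lambda_i+n-i$ that must be changed to obtain an arithmetic progression, and let $N=\lambda_1+n$. We show that $s_\lambda(x_1,\dots,x_n)$ is no harder than a $\kappa\times\kappa$ determinant, and is at least as hard as an arbitrary formula of size $\kappa^{\Omega(1)}/(\log N)^{O(1)}$.

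In particular, it has constant-depth circuits of polynomial size when $\kappa$ is polylogarithmic in $N$, and has no such circuits when $\kappa\ge N^{\Omega(1)}$. Between these ranges, the missing ingredient is a stronger constant-depth lower bound for formulas, a question unrelated to symmetric polynomials.

For the Schur basis, and up to this gap, we thereby answer the question of Andrews and Wigderson on classifying the symmetric polynomials of constant depth. We obtain the same classification for interpolation with a prescribed set of exponents, and a similar one for the minors of circulant matrices of prime order.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Arithmetic circuits of constant depth and polynomial size, which form the class $\AC$, have repeatedly turned out to be stronger than expected. Ben-Or showed that they compute the elementary symmetric polynomials. Andrews and Wigderson \cite{AW24} showed that they compute resultants and discriminants and, with zero tests, greatest common divisors. Until then the fastest parallel algorithms for these problems went through general determinants. Soon afterwards, Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi and Saraf \cite{BKR25a} proved that the class is closed under taking factors.

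The class also has known limits. Limaye, Srinivasan and Tavenas \cite{LST21} proved that it contains neither the determinant nor all polynomial-size formulas. Ferman \cite{Fer26} recently showed that Hankel determinants, and with them the extended Euclidean scheme, lie outside it. He reports that Andrews and Wigderson reached the lower bound for the Euclidean scheme independently. So the determinant of a Sylvester matrix is easy and the determinant of a Hankel matrix is hard. One would like a criterion that tells such cases apart.

The algorithms of \cite{AW24} all evaluate symmetric functions of the roots of a polynomial, and the first open problem of that paper asks for a classification of the symmetric polynomials in $\AC$. In full generality this includes the classification of all polynomials, because $g$ and $g(e_1,\dots,e_n)$ have essentially the same complexity \cite{BJ19,BKR25b}. It is therefore natural to study the standard bases. Products of elementary, complete or power sum polynomials are easy. The hardness of the monomial basis is studied in \cite{CLS22,BCDJ26}. The remaining classical basis consists of the \emph{Schur polynomials}
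\[
  s_\lambda(x_1,\dots,x_n)=\frac{\det\bigl(x_i^{\lambda_j+n-j}\bigr)_{i,j}}{\det\bigl(x_i^{n-j}\bigr)_{i,j}} .
\]
They are the irreducible polynomial characters of $\mathrm{GL}_n$. Their numerators, the generalized Vandermonde determinants, govern interpolation by polynomials with prescribed exponents.

Examples are known on both sides. The polynomials $e_d$ and $h_d$ are Schur polynomials. So is $\prod_{i<j}(x_i+x_j)$, which is $s_\lambda$ for the staircase $\lambda=(n-1,\dots,1,0)$. On the other hand, Chaugule, Kumar, Limaye, Mohapatra, She and Srinivasan \cite{CKL23} showed that $s_\lambda$ is as hard as the determinant if the parts of $\lambda$ are far apart, and Ferman's theorem implies that square partitions are hard. Both hardness arguments need so many variables that the entries of the Jacobi--Trudi matrix become algebraically independent. The number of variables really does matter: we will see that the staircase becomes hard when it is doubled.

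Which Schur polynomials, then, can be computed in constant depth?

\subsection{Our Results}

The answer is controlled by one additive parameter. The \emph{exponent set} of $s_\lambda(x_1,\dots,x_n)$ is
\[
  A=\{\lambda_i+n-i : 1\le i\le n\}\subseteq\{0,\dots,N-1\},\qquad N=\lambda_1+n .
\]
Its \emph{defect} $\kappa(A)$ is the least value of $|A\setminus Q|$ over all $n$-term arithmetic progressions $Q\subseteq\Z$.

We measure hardness by the \emph{continuant} $K_L$, the top left entry of $\prod_{i=1}^L\left(\begin{smallmatrix}y_i&1\\1&0\end{smallmatrix}\right)$. Every formula of size $S$ reduces to a continuant of length $S^{O(1)}$ \cite{BIZ18}. Our main theorem places every Schur polynomial between a continuant and a determinant whose sizes are polynomially related, up to a power of $\log N$.

\begin{theorem}[see Theorems~\ref{thm:upper} and~\ref{thm:hard}]\label{thm:main}
Let $\lambda$ be any partition with at most $n$ parts, and let $\kappa$ be the defect of its exponent set.
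\begin{enumerate}
\item For every fixed $\Delta\ge1$, the polynomial $s_\lambda(x_1,\dots,x_n)$ has a circuit of depth $O(\Delta)$ and size $\bigl(N\,2^{\kappa^{1/\Delta}}\bigr)^{O_\Delta(1)}$.
\item If $s_\lambda(x_1,\dots,x_n)$ has a circuit of size $s$ and depth $\Delta$, then $K_L$ has a circuit of size $(sN)^{O(1)}$ and depth $\Delta+O(1)$, where $L=\lfloor\Omega(\kappa^{1/5}/\log^2N)\rfloor$.
\end{enumerate}
\end{theorem}

For families of polynomials this reads as follows.

\begin{theorem}[see Section~\ref{sec:families}]\label{thm:families}
Consider a family $s_{\lambda^{(n)}}(x_1,\dots,x_n)$ with $\lambda^{(n)}_1\le n^{O(1)}$, and let $\kappa_n$ be the defects.
\begin{enumerate}
\item If $\kappa_n\le(\log n)^{O(1)}$, the family is in $\AC$.
\item If $\kappa_n\ge n^{\Omega(1)}$, the family is hard for formulas: polynomial-size circuits of depth $\Delta$ for it give polynomial-size circuits of depth $\Delta+O(1)$ for every family of polynomial-size formulas.
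\item If $\log\kappa_n\ge(\log n)^{1-o(1)}$ along an infinite sequence of $n$, the family is not in $\AC$.
\item Suppose that for each $\Delta$ there is an $\varepsilon>0$ such that depth-$\Delta$ circuits for $K_L$ need size $2^{L^\varepsilon}$ for large $L$. Then the family is in $\AC$ if and only if $\kappa_n\le(\log n)^{O(1)}$.
\end{enumerate}
\end{theorem}

When $A$ is a progression, the numerator of $s_\lambda$ is an ordinary Vandermonde determinant in powers of the variables, times a monomial. The theorem says that this product formula is the only source of easy Schur polynomials, apart from corrections by a small determinant.

The defect is easy to estimate in examples.
\begin{itemize}
\item Hooks, including $e_d$ and $h_d$, have defect at most $1$. If $n$ is large compared with $\lambda$, the defect is the side of the Durfee square of $\lambda$.
\item A rectangle with $k$ rows of length $m$ has defect $\min(k,n-k,m)$, up to an additive $1$.
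\item The staircase $(m-1,\dots,1,0)$ has defect $0$ in $m$ variables. In $2m$ variables its defect is at least $m/2-1$.
\end{itemize}

The classification carries over to a basic problem of linear algebra. \emph{Interpolation on $A$} takes points $x_1,\dots,x_n$ and values $y_1,\dots,y_n$, and asks for the polynomial $\sum_{a\in A}c_ax^a$ that has these values at these points.

\begin{theorem}[see Corollary~\ref{cor:interpolation}]
Interpolation on a family of exponent sets has constant-depth circuits of polynomial size, with division, if and only if the corresponding Schur polynomials are in $\AC$.
\end{theorem}

On the way we classify a second family of determinants. The determinant of a circulant matrix is a resultant, and so is easy. Very few of its minors are.

\begin{theorem}[see Theorem~\ref{thm:circulant}]
Take any $k\times k$ minor of the generic circulant matrix of prime order $M$. It is in $\AC$ if $\min(k,M-k)\le(\log M)^{O(1)}$, and it is hard for formulas if $\min(k,M-k)\ge M^{\Omega(1)}$.
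\end{theorem}

\paragraph{What is not proved.}
We do not classify all symmetric polynomials, and we treat only characteristic zero. Parts 1--3 of Theorem~\ref{thm:families} are unconditional, but the exact threshold in part 4 is conditional. The reason is that we prove reductions, and the lower bound for the continuant that we feed into them, from \cite{LST21}, is only superpolynomial.

\subsection{Our Techniques and Their Origins}

The upper bound is Lagrange interpolation in the manner of \cite{AW24}. The work lies in showing that no other exponent set is easy. The continuant is the matching polynomial of a path. We make it appear as the leading term of the generalized Vandermonde determinant $V_A$ along a suitable curve. This plan comes from Ferman \cite{Fer26}, who carried it out for the Hankel determinant by scaling its entries. The entries of $V_A$ cannot be scaled separately, since an entire row depends on one variable. We use cancellation instead, in two different ways.

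Cut $A$ into $L$ consecutive blocks of nearly equal size.

\paragraph{No block is a progression.}
We give each block its own group of variables, and put the groups at widely separated scales. To leading order, $V_A$ is then the product of the determinants of the blocks. As a block is not a progression, its determinant has a zero at which nothing else degenerates. Here we use the irreducibility theorem of Dvornicich and Zannier \cite{DZ09} and Rajan \cite{Raj14}. By moving close to these zeros, we make the leading term exactly as small as the terms in which neighbouring blocks trade one exponent. These trades are the edges of a matching.

\paragraph{Some block is a progression.}
We follow this progression until $A$ has departed from it a prescribed number of times. We then choose a window of $A$ whose size $M$ is a prime, in such a way that the stray exponents collide modulo $M$ with regular ones. Near the $M$th roots of unity, the determinant of the window has a minor of a circulant matrix as its leading term. Specializing Schur polynomials at roots of unity goes back to Littlewood \cite{Lit50}, but we need the first-order behaviour at a point where the determinant vanishes.

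\paragraph{Unwrapping a circulant.}
A circulant minor need not be hard, because its indices wrap around. We use a large Fourier coefficient to cut the cycle so that rows and columns form a deeply nested string of parentheses. Matchings of minimum concave cost on a line do not cross, a familiar fact in transportation theory \cite{McC99}. A concave weighting therefore isolates a Toeplitz minor as a factor of the leading term. Finally, we extend Ferman's degeneration from consecutive rows and columns to arbitrary ones.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:upper} gives the algorithm. Section~\ref{sec:minors} treats Toeplitz and circulant minors. Sections~\ref{sec:far} and~\ref{sec:near} handle the two cases above, and Section~\ref{sec:dichotomy} combines them. Section~\ref{sec:conclusion} lists open problems.

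\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work over $\C$. The lower bounds then hold over every field of characteristic zero, as the constants of a circuit generate a field that embeds in $\C$. We write $\log$ for the logarithm to base $2$, and $\Z_M$ for the integers modulo $M$.

For a set $A=\{a_1<\dots<a_n\}$ of integers, put
\[
  V_A(x_1,\dots,x_n)=\det\bigl(x_i^{a_j}\bigr)_{i,j},\qquad \sigma(A)=a_1+\dots+a_n .
\]
Then $V_A$ is nonzero and homogeneous of degree $\sigma(A)$. If $A$ is the exponent set of $\lambda$, then $V_A=s_\lambda\cdot\prod_{i<j}(x_j-x_i)$. A \emph{block} of $A$ is a set of consecutive elements $\{a_i,a_{i+1},\dots,a_j\}$. A \emph{progression} is a set $\{q+gt:0\le t<m\}$ with $q\in\Z$ and $g\ge1$. A set that is not a progression has at least three elements.

\subsection{Arithmetic Circuits}

Circuits have addition and multiplication gates of unbounded fan-in, and may use arbitrary constants. Size is the number of wires. Division gates are allowed only where we say so.

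The next definition refers to a parameter $N\ge2$. The polynomials in it have $N^{O(1)}$ variables and degree $N^{O(1)}$, and all implied constants are absolute.

\begin{definition}
We write $g\red f$ if $g$ is obtained from $f$ by $O(1)$ steps of the following two kinds.
\begin{enumerate}
\item Replace the variables by affine forms in new variables, with coefficients in $\C[\tau,\tau^{-1}]$ and exponents of $\tau$ bounded by $N^{O(1)}$ in absolute value. Then take the coefficient of one power of $\tau$.
\item Replace a nonzero polynomial by one of its divisors.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
If $g\red f$ and $f$ has a circuit of size $s$ and depth $\Delta$, then $g$ has a circuit of size $(sN)^{O(1)}$ and depth $\Delta+O(1)$.
\end{lemma}

\begin{proof}
By interpolation, a coefficient of a Laurent polynomial in $\tau$ is a linear combination of its values at $N^{O(1)}$ nonzero points. This handles the first kind of step. For the second, the main theorem of \cite{BKR25a} states the following in characteristic zero: if an $m$-variate polynomial of degree $d$ has a circuit of size $s$ and depth $\Delta$, then each of its factors has a circuit of size $(smd)^{O(1)}$ and depth $\Delta+O(1)$.
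\end{proof}

We use two standard upper bounds. The first is Strassen's elimination of divisions, in the depth-preserving form proved in \cite[Section~2.3]{AW24}.

\begin{lemma}\label{lem:division}
Fix $\Delta$. A rational function with a circuit of size $s$ and depth $\Delta$ that uses division is a quotient of two polynomials with division-free circuits of size $s^{O_\Delta(1)}$ and depth $O(\Delta)$. If the function is a polynomial of degree $d$, it has a division-free circuit of size $(sd)^{O_\Delta(1)}$ and depth $O(\Delta)$.
\end{lemma}

\begin{lemma}\label{lem:det}
Fix $\Delta\ge1$. The $k\times k$ determinant has a circuit of depth $O(\Delta)$ and size $2^{O_\Delta(k^{1/\Delta})}$.
\end{lemma}

\begin{proof}
The determinant is an entry of a product of $k^{O(1)}$ matrices of dimension $k^{O(1)}$ whose entries are affine forms \cite{Ber84}. Multiply them in $O(\Delta)$ rounds, in groups of $O(k^{1/(2\Delta)})$, and expand each entry of each group as a sum of products.
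\end{proof}

\subsection{The Continuant}

Let $\mathcal M_L$ be the set of all $T\subseteq\{1,\dots,L-1\}$ with no two consecutive elements. We regard $T$ as the matching $\{\{l,l+1\}:l\in T\}$ of a path, and write $U(T)$ for the set of vertices in $\{1,\dots,L\}$ that it leaves uncovered. Then
\[
  K_L(y_1,\dots,y_L)=\sum_{T\in\mathcal M_L}\ \prod_{l\in U(T)}y_l .
\]
Weights on the edges make no difference.

\begin{lemma}\label{lem:weights}
Let $d_1,\dots,d_{L-1}\in\C$ be nonzero, and let $F=\sum_{T\in\mathcal M_L}\prod_{l\in T}d_l\prod_{l\in U(T)}y_l$. Then $K_{L'}\red F$ for every $L'\le L$.
\end{lemma}

\begin{proof}
Choose nonzero $c_1,\dots,c_L$ with $c_lc_{l+1}=d_l$. Then $F(c_1y_1,\dots,c_Ly_L)=c_1\cdots c_L\cdot K_L$. Setting $y_l=\tau$ for $l>L'$ and taking the coefficient of $\tau^{L-L'}$ turns $K_L$ into $K_{L'}$.
\end{proof}

The next theorem is due to Bringmann, Ikenmeyer and Zuiddam. The bounds on the exponents of $\tau$ are worked out in \cite[Section~3]{Fer26}.

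\begin{theorem}[\cite{BIZ18}]\label{thm:BIZ}
If $f$ has a formula of size $S$, then $f\red K_L$ for some $L\le S^{O(1)}$, with parameter $N=S+1$.
\end{theorem}

\begin{corollary}\label{cor:LST}
For every $\Delta$ there is an $\varepsilon>0$ such that, for large $L$, depth-$\Delta$ circuits for $K_L$ have size at least $\exp((\log L)^{1+\varepsilon})$.
\end{corollary}

\begin{proof}
Let $f$ be an entry of the product of $d=\lfloor(\log m)/100\rfloor$ generic $m\times m$ matrices. By \cite{LST21}, circuits of any fixed depth for $f$ have size at least $m^{d^\delta}$, where $\delta>0$ depends on the depth. On the other hand $f$ has a formula of size $m^{O(\log d)}$. So $f\red K_L$ for some $m$ with $\log m=\Theta(\log L/\log\log L)$. Now apply Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Generalized Vandermonde Determinants}

We may always pass to a block of the exponent set.

\begin{lemma}\label{lem:block}
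If $B$ is a block of $A\subseteq\{0,\dots,N-1\}$, then $V_B\red V_A$.
\end{lemma}

\begin{proof}
Let $A_-$ and $A_+$ consist of the elements of $A$ below and above $B$. Choose points $\xi_-$ and $\xi_+$ at which $V_{A_-}$ and $V_{A_+}$ do not vanish. Evaluate $V_A$ at $(\tau\xi_-,\,y,\,\tau^{-1}\xi_+)$, where $y$ is a tuple of $|B|$ variables. In the Laplace expansion along these three groups of rows, a partition $(C_-,C,C_+)$ of $A$ contributes
\[
  \pm\,\tau^{\sigma(C_-)-\sigma(C_+)}\,V_{C_-}(\xi_-)\,V_C(y)\,V_{C_+}(\xi_+).
\]
The exponent of $\tau$ is minimal only for $(A_-,B,A_+)$.
\end{proof}

For $B=\{b_1<\dots<b_m\}\subseteq\N$ with $m\ge2$, let $g(B)$ be the greatest common divisor of the gaps $b_{j+1}-b_j$. With $g=g(B)$, we have a factorization
\begin{equation}\label{eq:factorization}
  V_B=(x_1\cdots x_m)^{b_1}\cdot\prod_{i<j}\bigl(x_j^g-x_i^g\bigr)\cdot P_B ,
\end{equation}
in which $P_B=s_\mu(x_1^g,\dots,x_m^g)$ and $\mu$ is the partition with exponent set $(B-b_1)/g$. In the lexicographic order with $x_m>\dots>x_1$, the leading monomial of $P_B$ is
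\begin{equation}\label{eq:leading}
  \prod_{j=1}^m x_j^{\,b_j-b_1-(j-1)g}.
\end{equation}
Thus $P_B=1$ exactly when $B$ is a progression. The monomial~\eqref{eq:leading} does not involve $x_1$, so by symmetry no variable divides $P_B$.

\begin{theorem}[\cite{Raj14}; see also \cite{DZ09}]\label{thm:irreducible}
If $B$ is not a progression, then $P_B$ is not a product of two nonconstant symmetric polynomials.
\end{theorem}

Rajan states this as follows. If $m\ge3$, and the exponent set of $\mu\ne0$ contains $0$ and has greatest common divisor $1$, then for every $g\ge1$ the function $h\mapsto\chi_\mu(h^g)$ is irreducible in the coordinate ring of $\mathrm{SL}_m(\C)$. To deduce the form above, note that a symmetric factor of $P_B$ is homogeneous and defines a class function. If that function is a unit, it is constant. The factor is then a scalar times a power of $x_1\cdots x_m$, and hence is a scalar.

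\subsection{Primes in Short Intervals}

We need a weak form of Huxley's theorem.

\begin{theorem}[\cite{Hux72}]\label{thm:primes}
If $x$ is sufficiently large and $x^{4/5}\le y\le x$, then the interval $(x,x+y]$ contains at least $y/(2\ln x)$ primes.
\end{theorem}

\section{Computing Schur Polynomials of Small Defect}\label{sec:upper}

We begin with the algorithm. It expresses each irregular column of the matrix $(x_i^{a_j})$ in the basis of regular ones.

\begin{theorem}\label{thm:upper}
Fix $\Delta\ge1$. A Schur polynomial with exponent set $A\subseteq\{0,\dots,N-1\}$ of defect $\kappa$ has a circuit of depth $O(\Delta)$ and size $\bigl(N\,2^{\kappa^{1/\Delta}}\bigr)^{O_\Delta(1)}$.
\end{theorem}

\begin{proof}
We may assume $n=|A|\ge2$. Let $Q=\{q+gt:0\le t<n\}$ be a progression with $|A\setminus Q|=\kappa$. It shares at least two elements with $A$, so $g$ and $|q|$ are at most $N^{O(1)}$. For $a\in A$, define rational functions $c_{a,0},\dots,c_{a,n-1}$ by
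\[
  \sum_{t=0}^{n-1}c_{a,t}\,u^t=\sum_{i=1}^n x_i^{a-q}\prod_{i'\ne i}\frac{u-x_{i'}^g}{x_i^g-x_{i'}^g}.
\]
Interpolation in $u$ computes each $c_{a,t}$ in constant depth and size $N^{O(1)}$, using division.

Setting $u=x_i^g$ gives $x_i^a=\sum_tc_{a,t}\,x_i^{q+gt}$. Hence $V_A=V_Q\cdot\det(c_{a,t})$. For $a\in A\cap Q$, the vector $(c_{a,t})_t$ is a standard basis vector. Therefore
\[
  V_A=\pm(x_1\cdots x_n)^q\prod_{i<j}\bigl(x_j^g-x_i^g\bigr)\cdot\det\bigl(c_{a,t}\bigr)_{a\in A\setminus Q,\ q+gt\in Q\setminus A}.
\]
The last determinant has size $\kappa$, and we compute it by Lemma~\ref{lem:det}. It remains to divide by $\prod_{i<j}(x_j-x_i)$ and to remove all divisions by Lemma~\ref{lem:division}.
\end{proof}

\section{Toeplitz and Circulant Minors}\label{sec:minors}

This section proves hardness for two kinds of determinants whose entries are variables. Both proofs replace a variable $z_k$ by $\tau^{\varphi(k)}z_k$ for a concave function $\varphi$, and identify the terms of least order in $\tau$.

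\subsection{Toeplitz Minors}

Reversing the rows of a Toeplitz minor gives a Hankel minor, and we state the lemma in that form. The case of consecutive rows and columns is Ferman's degeneration \cite{Fer26}.

\begin{lemma}\label{lem:toeplitz}
Let $u_1<\dots<u_m$ and $v_1<\dots<v_m$ be integers of absolute value at most $N$, and let $H=\det(z_{u_i+v_j})_{i,j}$. Then $H\ne0$, and $K_L\red H$ for every $L\le m$.
\end{lemma}

\begin{proof}
Put $e_i=u_i+v_i$ and $\varphi(k)=-\sum_{l=1}^m\max(k-e_l,0)$. Substitute $z_{e_i}=\tau^{\varphi(e_i)}y_i$ for each $i$, and $z_k=\tau^{\varphi(k)}$ for every other $k$. The term of a permutation $\pi$ has order $-\sum_lS_l(\pi)$, where
\[
  S_l(\pi)=\max_{I\subseteq\{1,\dots,m\}}\ \sum_{i\in I}\bigl(u_i+v_{\pi(i)}-e_l\bigr).
\]
If $|I|=t$, the inner sum is at most $\sum_{i>m-t}(e_i-e_l)$. Equality holds exactly when $I=\pi(I)=\{m-t+1,\dots,m\}$. This upper bound is largest precisely for $t=m-l$ and $t=m-l+1$. So $S_l(\pi)\le S_l(\mathrm{id})$, with equality if and only if $\pi$ preserves $\{l,\dots,m\}$ or $\{l+1,\dots,m\}$.

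Equality holds for all $l$ if and only if $\pi$ is a product of disjoint adjacent transpositions. The indices $u_i+v_{i+1}$ and $u_{i+1}+v_i$ lie strictly between $e_i$ and $e_{i+1}$, so such transpositions contribute no variable. The coefficient of the least power of $\tau$ is therefore
\[
  \sum_{T\in\mathcal M_m}(-1)^{|T|}\prod_{l\in U(T)}y_l ,
\]
and Lemma~\ref{lem:weights} applies.
\end{proof}

\subsection{Circulant Minors}

For sets $R,C\subseteq\Z_M$ of the same size, let
\[
  D_{R,C}=\det\bigl(z_{c-r}\bigr)_{r\in R,\,c\in C},
\]
where indices are taken modulo $M$. This polynomial is defined up to sign. Throughout this subsection the parameter $N$ is at least $M$.

\begin{lemma}\label{lem:circulant}
Let $M$ be prime, and let $R,C\subseteq\Z_M$ be disjoint sets of size $j\ge1$. Then $K_L\red D_{R,C}$ for every $L\le\sqrt j/(5(1+\log M))$.
\end{lemma}

\begin{proof}
\emph{Cutting the cycle.}
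Let $f=1_R-1_C$, let $\omega=e^{2\pi i/M}$, and put $\hat f(t)=\sum_xf(x)\omega^{tx}$. We have $\hat f(0)=0$ and $\sum_t|\hat f(t)|^2=2jM$. So $|\hat f(t)|\ge\sqrt{2j}$ for some $t\ne0$. As $M$ is prime, multiplying $R$ and $C$ by $t$ only renames the variables. We may thus assume $|\hat f(1)|\ge\sqrt{2j}$.

Translating $R$ and $C$ together changes neither $D_{R,C}$ nor $|\hat f(1)|$. Identify $\Z_M$ with $\{0,\dots,M-1\}$, and translate so that the partial sums $h(x)=f(0)+\dots+f(x)$ are all nonnegative. To do so, start just after a point where the partial sums are minimal. Since $h(M-1)=0$, summation by parts gives
\[
  \hat f(1)=\sum_{x=0}^{M-1}h(x)\bigl(\omega^x-\omega^{x+1}\bigr).
\]
Each difference $\omega^x-\omega^{x+1}$ has absolute value at most $2\pi/M$. Hence $\max h\ge\sqrt{2j}/(2\pi)\ge\sqrt j/5$.

\medskip
\emph{Removing the wrap-around.}
A term of $D_{R,C}$ is a perfect matching between $R$ and $C$. An edge $(r,c)$ uses the variable $z_{c-r}$ if $c>r$, and $z_{M+c-r}$ if $c<r$. Call the edge \emph{forward} in the first case, and call $c-r$ its \emph{length}. The indices in a term add up to $\sigma(C)-\sigma(R)$ plus $M$ times the number of edges that are not forward. Substitute $z_k\mapsto\tau^kz_k$ and take the coefficient of $\tau^{\sigma(C)-\sigma(R)}$. The result is the signed sum $D^+$ over the matchings that have only forward edges.

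Read the elements of $R$ as opening parentheses and those of $C$ as closing ones. The string is balanced because $h\ge0$. Let $\pi_0$ be the matching that pairs the parentheses. It is the only forward matching with no \emph{crossing}, that is, with no edges $(r,c)$ and $(r',c')$ such that $r<r'<c<c'$.

The matching $\pi_0$ has $\max h$ pairwise nested edges, with lengths in $[1,M)$. By the pigeonhole principle there is an integer $J\ge1$ such that at least $L$ of them have length in $[J,2J]$. Call a forward edge \emph{medium} if its length lies in $[J,2J]$.

\medskip
\emph{Isolating the medium edges.}
Let $\varphi(k)=-\operatorname{dist}(k,[J,2J])^2$. This function is concave. It is affine on an integer interval $[u,v]$ with $v-u\ge2$ only if $[u,v]\subseteq[J,2J]$. Define the weight of a forward matching to be the sum of $\varphi$ over the lengths of its edges.

A crossing $(r,c),(r',c')$ can be replaced by the edges $(r',c),(r,c')$, of lengths $u=c-r'$ and $v=c'-r$. The two old lengths lie strictly between $u$ and $v$, and their sum is $u+v$. By concavity the weight does not increase. It stays the same only if $\varphi$ is affine on $[u,v]$, in which case all four edges are medium. The sum of the squares of the lengths increases, so repeated replacements end at $\pi_0$.

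It follows that $\pi_0$ has minimum weight, and that every matching of minimum weight has the same non-medium edges as $\pi_0$. The converse also holds, since medium edges have weight $0$. Substitute $z_k\mapsto\tau^{\varphi(k)}z_k$ in $D^+$. The coefficient of the least possible power of $\tau$ is then a monomial times $\pm\det Z$. Here the rows and columns of $Z$ are the endpoints of the medium edges of $\pi_0$, and
\[
  Z_{r,c}=\begin{cases}z_{c-r}&\text{if }J\le c-r\le2J,\\0&\text{otherwise.}\end{cases}
\]

\emph{Extracting a Toeplitz minor.}
A medium edge is too short to enclose two disjoint medium edges. So the medium edges of $\pi_0$ fall into chains of pairwise nested edges, and distinct chains occupy disjoint intervals. A row from a later chain and a column from an earlier chain meet in a zero. Thus $Z$ is block triangular, with one diagonal block for each chain.

Within a chain, every difference $c-r$ lies between the lengths of the innermost and outermost edges, and so lies in $[J,2J]$. Each diagonal block is therefore a submatrix $(z_{c-r})$ of a generic Toeplitz matrix with integer indices, and has no zero entries. By Lemma~\ref{lem:toeplitz}, its determinant is nonzero. One of the blocks has size at least $L$. We pass to that factor and apply Lemma~\ref{lem:toeplitz} once more.
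\end{proof}

Only this lemma is needed for Schur polynomials. With little extra work it classifies all minors.

\begin{theorem}\label{thm:circulant}
Let $M$ be prime, let $R,C\subseteq\Z_M$ have size $k$, and put $t=\min(k,M-k)$. For each fixed $\Delta\ge1$, the minor $D_{R,C}$ has a circuit of depth $O(\Delta)$ and size $\bigl(M\,2^{t^{1/\Delta}}\bigr)^{O_\Delta(1)}$. Moreover, $K_L\red D_{R,C}$ whenever $1\le L\le\sqrt t/(8(1+\log M))$.
\end{theorem}

\begin{proof}
If $t=k$, the upper bound is Lemma~\ref{lem:det}. Otherwise, use Jacobi's identity to write $D_{R,C}$ as the determinant of the circulant times a $t\times t$ minor of its inverse, up to sign. The discrete Fourier transform diagonalizes the circulant. So its determinant and the entries of its inverse have constant-depth circuits of size $M^{O(1)}$ with division. Now apply Lemmas~\ref{lem:det} and~\ref{lem:division}.

For the reduction, note that translating $C$ only renames the variables. The average size of $R\cap C$ over all translates is $k^2/M$. We may thus assume $|R\setminus C|\ge k(M-k)/M\ge t/2$. The variable $z_0$ occurs exactly in the positions $(r,r)$ with $r\in R\cap C$. Hence the coefficient of $z_0^{|R\cap C|}$ is $\pm D_{R\setminus C,\,C\setminus R}$, and Lemma~\ref{lem:circulant} applies.
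\end{proof}

\section{Exponent Sets with Many Irregular Blocks}\label{sec:far}

We now turn to generalized Vandermonde determinants. In this section every block that is not a progression supplies one variable of a continuant. We first find a suitable zero of the determinant of such a block.

\begin{lemma}\label{lem:zero}
Let $B\subseteq\N$ be a set of size $m$ that is not a progression. Let $B^+\subseteq\N$ arise from $B$ by increasing its largest element, and let $B^-\subseteq\N$ arise by decreasing its smallest element. Either may be omitted. Then there are $\xi,\eta\in\C^m$ with
\[
  V_B(\xi+\tau\eta)=\tau+O(\tau^2),\qquad V_{B^+}(\xi)\ne0,\qquad V_{B^-}(\xi)\ne0 .
\]
\end{lemma}

\begin{proof}
We first show that $P_B$ has no factor $x_i-\zeta x_j$ with $\zeta\ne0$. If it had one, then by symmetry it would be divisible by
\[
  \prod_{i<j}(x_i+x_j)\quad\text{if }\zeta=-1,\qquad\qquad\prod_{i\ne j}(x_i-\zeta x_j)\quad\text{if }\zeta\ne-1 .
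\]
For $\zeta=1$ this uses the fact that the quotient of $P_B$ by $\prod_{i<j}(x_i-x_j)$ would be alternating. Both products are symmetric, so by Theorem~\ref{thm:irreducible} the polynomial $P_B$ would be proportional to one of them. The exponents in~\eqref{eq:leading} would then be a multiple of $(0,1,\dots,m-1)$, and $B$ would be a progression.

Let $F$ be an irreducible factor of $P_B$. Let $\Pi$ be the product of its images under permutations of the variables, taking one from each class of proportional polynomials. Then $\Pi$ divides $P_B$, and $\Pi$ is either symmetric or alternating. It is not alternating, because $x_1-x_2$ does not divide it. By Theorem~\ref{thm:irreducible}, $P_B$ is proportional to $\Pi$. Together with~\eqref{eq:factorization}, this shows that $F$ divides $V_B$ exactly once.

Suppose that $F$ divides $V_{B'}$, where $B'$ is $B^+$ or $B^-$. By~\eqref{eq:factorization}, $F$ divides $P_{B'}$. So $B'$ is not a progression, and the previous paragraph shows that $P_{B'}$ is also proportional to $\Pi$. Comparing the leading monomials~\eqref{eq:leading} gives
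\[
  b_{j+1}-b_j-g(B)=b'_{j+1}-b'_j-g(B')\qquad(1\le j<m).
\]
But $B$ and $B'$ differ in exactly one of their $m-1\ge2$ gaps. An unchanged gap forces $g(B)=g(B')$, and then the changed gap gives a contradiction.

So we can choose a smooth point $\xi$ of the hypersurface $F=0$ at which $V_B/F$, $V_{B^+}$ and $V_{B^-}$ are all nonzero. At this point $V_B$ vanishes and its gradient does not. Choose $\eta$ so that the derivative of $V_B$ in direction $\eta$ is $1$.
\end{proof}

\begin{theorem}\label{thm:far}
Suppose that $A\subseteq\{0,\dots,N-1\}$ is a disjoint union of blocks $B_1<\dots<B_L$, none of which is a progression. Then $K_L\red V_A$.
\end{theorem}

\begin{proof}
For $l<L$, put $\gamma_l=\min B_{l+1}-\max B_l$. Let $B_l^+$ and $B_{l+1}^-$ be the sets obtained from $B_l$ and $B_{l+1}$ by trading $\max B_l$ for $\min B_{l+1}$. For each block choose $\xi_l,\eta_l$ by Lemma~\ref{lem:zero}.

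Set $m_1=1$, and choose $m_{l+1}\in\{1,\dots,\gamma_l\}$ so that $\gamma_l$ divides $m_l+m_{l+1}$. Define integers $w_1>\dots>w_L=0$ by
\[
  (w_l-w_{l+1})\,\gamma_l=m_l+m_{l+1}.
\]
All these integers are at most $2N^2$. Split the variables of $V_A$ into groups of sizes $|B_1|,\dots,|B_L|$, and replace the $l$th group by
\[
  \tau^{w_l}\bigl(\xi_l+\tau^{m_l}y_l\,\eta_l\bigr).
\]
Laplace expansion and homogeneity turn $V_A$ into
\begin{equation}\label{eq:laplace}
  \sum_{(C_1,\dots,C_L)}\pm\,\tau^{\sum_lw_l\sigma(C_l)}\prod_{l=1}^LV_{C_l}\bigl(\xi_l+\tau^{m_l}y_l\eta_l\bigr),
\end{equation}
where the sum is over the ordered partitions of $A$ with $|C_l|=|B_l|$.

Fix such a partition. Put $\epsilon_l=\sigma(C_1\cup\dots\cup C_l)-\sigma(B_1\cup\dots\cup B_l)$, and let $T=\{l<L:\epsilon_l\ne0\}$. The set $B_1\cup\dots\cup B_l$ consists of the smallest elements of $A$. So for $l\notin T$ the two unions are equal. For $l\in T$ we have $\epsilon_l\ge\gamma_l$, with equality exactly when the unions differ by trading $\max B_l$ for $\min B_{l+1}$. Summation by parts gives
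\[
  \sum_lw_l\sigma(C_l)=E+\sum_{l\in T}(w_l-w_{l+1})\,\epsilon_l,\qquad\text{where }E=\sum_lw_l\sigma(B_l).
\]
If neither $l-1$ nor $l$ belongs to $T$, then $C_l=B_l$, and the $l$th factor in~\eqref{eq:laplace} is $\tau^{m_l}y_l+O(\tau^{m_l+1})$. Therefore the order in $\tau$ of the term of our partition is at least
\[
  E+\sum_{l\in T}(m_l+m_{l+1})+\sum_{l:\ l-1,\,l\notin T}m_l\ \ \ge\ \ E+\sum_{l=1}^Lm_l .
\]
The term can attain the bound on the right only if $T\in\mathcal M_L$ and $\epsilon_l=\gamma_l$ for all $l\in T$. In that case $(C_l,C_{l+1})=(B_l^+,B_{l+1}^-)$ for $l\in T$, and $C_l=B_l$ for $l\in U(T)$. Each trade exchanges two adjacent columns and so contributes a sign $-1$. The coefficient of $\tau^{E+\sum_lm_l}$ in~\eqref{eq:laplace} is thus
\[
  \sum_{T\in\mathcal M_L}\ \prod_{l\in T}\Bigl(-V_{B_l^+}(\xi_l)\,V_{B_{l+1}^-}(\xi_{l+1})\Bigr)\prod_{l\in U(T)}y_l .
\]
The edge weights are nonzero, and Lemma~\ref{lem:weights} finishes the proof.
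\end{proof}

\section{Exponent Sets with a Long Progression}\label{sec:near}

The previous section says nothing about a set with few changes of gap, such as a union of two intervals. For these sets we create cancellation with roots of unity.

\subsection{Expanding at Roots of Unity}

\begin{lemma}\label{lem:roots}
Let $B\subseteq\{0,\dots,N-1\}$ have size $M$, and suppose that no residue class modulo $M$ contains more than two elements of $B$. Let $R\subseteq\Z_M$ be the set of classes that contain two elements, and let $C\subseteq\Z_M$ be the set of classes that contain none. Then $D_{R,C}\red V_B$.
\end{lemma}

\begin{proof}
Counting the elements of $B$ shows that $|R|=|C|$. Let $\zeta$ be a primitive $M$th root of unity, index the variables by $i\in\Z_M$, and substitute
\[
  x_i=\zeta^i(1+\tau y_i),\qquad y_i=\sum_{k\in\Z_M}z_k\zeta^{ik}.
\]
Write $\chi_r$ for the column vector $(\zeta^{ir})_i$. The column of an exponent $b\equiv r$ becomes $\chi_r+O(\tau)$. If $b<b'$ both lie in the class $r$, we subtract column $b$ from column $b'$. This leaves
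\[
  \tau(b'-b)\,\bigl(\zeta^{ir}y_i\bigr)_i+O(\tau^2)=\tau(b'-b)\sum_{c\in\Z_M}z_{c-r}\,\chi_c+O(\tau^2).
\]
So the coefficient of $\tau^{|R|}$ in $V_B$ is a nonzero constant times the determinant whose columns are $\chi_r$ for $r\notin C$ and $\sum_cz_{c-r}\chi_c$ for $r\in R$. The vectors $\chi_c$ form a basis of $\C^M$. Written in this basis, the determinant is $\pm D_{R,C}$.
\end{proof}

\subsection{Choosing the Modulus}

We need a block of prime size with many collisions but no triple collision. A long progression lets us vary the size of the block while keeping its irregular part fixed.

\begin{lemma}\label{lem:window}
Let $A\subseteq\{0,\dots,N-1\}$ have size $n$, where $n$ exceeds a suitable absolute constant. Put $\Lambda=\lceil\log N\rceil$, and let $1\le j\le\kappa(A)/2$ be an integer. Suppose that some block $P$ of $A$ is a progression with
\[
  |P|\ge2n^{4/5}\qquad\text{and}\qquad|P|>24\,j^2\Lambda^2 .
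\]
Then $A$ has a block $B$ of prime size $M$ such that exactly $j$ classes modulo $M$ contain two elements of $B$, and no class contains more.
\end{lemma}

\begin{proof}
Let $P$ have common difference $g$ and largest element $q$. Extend $P$ to an $n$-term progression $Q$ by adding, on each side, as many terms as $A$ has elements on that side of $P$. Since $|A\setminus Q|\ge2j$, at least $j$ elements of $A\setminus Q$ lie on one side of $P$. We treat the case where they lie above $P$. The other case is its mirror image.

Let $A_k$ consist of the first $k$ elements of $A$ above $q$, and let $Q_k=\{q+g,\dots,q+kg\}$. The quantity $|A_k\setminus Q_k|$ is $0$ for $k=0$ and increases by at most $1$ at each step. It is at least $j$ when $A_k$ contains all elements above $q$. So we can fix $k$ such that
\[
  X=A_k\setminus Q_k\qquad\text{and}\qquad Y=Q_k\setminus A_k
\]
both have size $j$.

Call a prime \emph{bad} if it divides $g$, or a difference of two distinct elements of $X$, or a difference of an element of $X$ and an element of $Y$. These are at most $2j^2$ nonzero integers, each of absolute value at most $N+nN\le N^3$. There are therefore at most $6j^2\Lambda$ bad primes.

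Apply Theorem~\ref{thm:primes} with $x=k+|P|/2$ and $y=|P|/2$. This is allowed because $n^{4/5}\le y\le x\le n$. The interval $(k+|P|/2,\ k+|P|]$ contains at least $|P|/(4\Lambda)>6j^2\Lambda$ primes, so it contains a prime $M$ that is not bad.

Let $P'$ consist of the largest $M-k$ elements of $P$, and put $B=P'\cup A_k$. This is a block of $A$ of size $M$. The set $Q'=P'\cup Q_k$ is an $M$-term progression with difference $g$, and hence is a complete system of residues modulo $M$. Moreover $B=(Q'\setminus Y)\cup X$. The elements of $X$ lie in $j$ distinct classes, none of which meets $Y$. Each of these classes contains exactly two elements of $B$, and every other class contains at most one.
\end{proof}

\section{The Dichotomy}\label{sec:dichotomy}

\subsection{Hardness from Large Defect}

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ with the following property. Let $A\subseteq\{0,\dots,N-1\}$, put $\Lambda=\lceil\log N\rceil$, and let $L$ be an integer with $1\le L\le c\,\kappa(A)^{1/5}/\Lambda^2$. Then $K_L\red V_A$.
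\end{theorem}

\begin{proof}
Write $n=|A|$ and $\kappa=\kappa(A)\le n$. The hypothesis implies $n\ge c^{-5}$, so $n$ is as large as we wish once $c$ is small. Cut $A$ into $L$ blocks, each of size at least $\lfloor n/L\rfloor\ge n/(2L)$. If none of them is a progression, Theorem~\ref{thm:far} gives $K_L\red V_A$.

Otherwise let $P$ be a block that is a progression, and put $j=100L^2\Lambda^2$. For $c$ small enough, we have
\[
  j\le100c^2\kappa^{2/5}\le\frac\kappa2,\qquad
  |P|\ge\frac{n^{4/5}}{2c}\ge2n^{4/5},\qquad
  |P|\ge\frac{L^4\Lambda^{10}}{2c^5}>24j^2\Lambda^2 .
\]
So Lemma~\ref{lem:window} provides a block $B$ of prime size $M$. Lemmas~\ref{lem:block} and~\ref{lem:roots} give $D_{R,C}\red V_B\red V_A$ for disjoint sets $R,C\subseteq\Z_M$ of size $j$. Finally, $1+\log M\le2\Lambda$, so
\[
  L=\frac{\sqrt j}{10\Lambda}\le\frac{\sqrt j}{5(1+\log M)} .
\]
Lemma~\ref{lem:circulant} now gives $K_L\red D_{R,C}$.
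\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is Theorem~\ref{thm:upper}. For part 2, multiply a circuit for $s_\lambda$ by $\prod_{i<j}(x_j-x_i)$ to obtain a circuit for $V_A$. Then apply Theorem~\ref{thm:hard} and Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Families of Schur Polynomials}\label{sec:families}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Here $n\le N\le n^{O(1)}$. If $\kappa_n\le(\log n)^a$ for large $n$, then part 1 of Theorem~\ref{thm:main} with $\Delta=\lceil a\rceil$ gives circuits of polynomial size. This proves part 1.

For the other parts, suppose that the family has polynomial-size circuits of depth $\Delta$. By Theorem~\ref{thm:main}, the continuant of length $L_n=\lfloor\Omega(\kappa_n^{1/5}/\log^2n)\rfloor$ has circuits of size $n^{O(1)}$ and depth $\Delta+O(1)$.

If $\kappa_n\ge n^{\Omega(1)}$, then $L_n\ge n^{\Omega(1)}$, and part 2 follows from Theorem~\ref{thm:BIZ} and Lemma~\ref{lem:weights}. In general, Corollary~\ref{cor:LST} gives $(\log L_n)^{1+\varepsilon}=O(\log n)$ for a fixed $\varepsilon>0$. Hence $\log\kappa_n=O((\log n)^{1/(1+\varepsilon)})$, which proves part 3. Under the hypothesis of part 4 we get $L_n^\varepsilon=O(\log n)$ instead, and so $\kappa_n\le(\log n)^{O(1)}$.
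\end{proof}

\subsection{Interpolation with Prescribed Exponents}

Interpolation on $A$ amounts to inverting the matrix $W_A=(x_i^{a_j})$. The entries of the inverse are rational functions of the $x_i$.

\begin{corollary}\label{cor:interpolation}
Let $A_n\subseteq\{0,\dots,n^{O(1)}\}$ be sets of size $n$. The entries of $W_{A_n}^{-1}$ have constant-depth circuits of polynomial size, with division, if and only if the Schur polynomials with exponent sets $A_n$ are in $\AC$. In particular, such circuits exist if $\kappa(A_n)\le(\log n)^{O(1)}$, and do not exist if $\kappa(A_n)\ge n^{\Omega(1)}$.
\end{corollary}

\begin{proof}
Write $A=A_n$. If $s_\lambda$ is in $\AC$, then so is $V_A$. The $(i,j)$ cofactor of $W_A$ is the coefficient of $x_i^{a_j}$ in $V_A$, so interpolation computes it. Dividing the cofactors by $V_A$ gives the inverse.

Conversely, use Lemma~\ref{lem:division} to write each entry of $W_A^{-1}$ as a quotient of polynomials in $\AC$. Let $G$ be the product of the $n^2$ denominators. The matrix $G\,W_A^{-1}$ has polynomial entries, and its determinant is $G^n/V_A$. So $s_\lambda$ divides the nonzero polynomial $G^n$, which is in $\AC$. By closure under factors \cite{BKR25a}, $s_\lambda$ is in $\AC$ as well.

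The last sentence of the statement now follows from Theorem~\ref{thm:families}.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusion}

We have shown that the constant-depth complexity of a Schur polynomial is governed by the distance of its exponent set from an arithmetic progression. The algorithm needs only Lagrange interpolation and one small determinant. Every set far from a progression encodes a long continuant.

Our exponent $1/5$ is unlikely to be the truth. For rectangles in enough variables, the Jacobi--Trudi identity and Lemma~\ref{lem:toeplitz} give a continuant of length linear in the defect. Is $K_L\red V_A$ with $L=\Omega(\kappa(A))$ for every $A$?

A broader question concerns the determinants $\det(w_j(x_i))$, where $w_1,\dots,w_n$ is a basis of an arbitrary space $W$ of univariate polynomials. The proof of Theorem~\ref{thm:upper} applies whenever all but polylogarithmically many dimensions of $W$ lie in a space spanned by $u,uf,\dots,uf^{n-1}$, for rational functions $u$ and $f$ of polynomial degree. In the other direction, Theorem~\ref{thm:hard} gives hardness whenever the orders of vanishing of $W$ at some point form a set of large defect. Are the spaces close to such a geometric progression the only easy ones? A positive answer would be a converse to the algorithms of \cite{AW24} for all interpolation determinants.

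Finally, what happens in small positive characteristic? Our proof uses characteristic zero in the irreducibility theorem, in the first-order expansion at roots of unity, and in closure under factors. We do not know whether the Frobenius map creates further easy Schur polynomials.

\end{document}
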